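\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
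\newcommand{\fR}{\mathfrak R}
\newcommand{\sN}{\mathsf N}
\newcommand{\tW}{\widetilde W}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\rZ}{\mathrm Z}
\newcommand{\rN}{\mathrm N}
\newcommand{\q}{/\!/}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\Xnr}{X_{\mathrm{nr}}}
\newcommand{\Phie}{\Phi_{\mathrm e}}
\newcommand{\Gsc}{\mathcal G^\vee_{\mathrm{sc}}}

\begin{document}

\title[Affine Hecke algebras for Langlands parameters: a short proof]
{Affine Hecke algebras for Langlands parameters:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{20C08, 20G20, 22E50}

\begin{abstract}
Aubert, Moussaoui and Solleveld attached a twisted affine Hecke algebra to every Bernstein
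component of enhanced L-parameters. Their main theorem says that the component parametrizes the
irreducible modules of this algebra, compatibly with temperedness, discrete series and unramified
twists. We give a short proof, which needs Lusztig's geometric results only for connected groups.
The algebra is read off from one crystallographic group, and both sides of the bijection are
identified with the same twisted extended quotient.

Our algebra lives on a canonical finite cover of the Bernstein torus. An example for an inner form
of $\SL_{20}$ shows that, with a scalar valued 2-cocycle, the Bernstein torus itself does not
always suffice.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\cG$ be a connected reductive group over a non-archimedean local field $F$. The local Langlands
correspondence should match the irreducible smooth representations of $\cG(F)$ with the set
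$\Phie(\cG(F))$ of enhanced L-parameters. The representations fall into Bernstein components, which
are governed by algebras close to affine Hecke algebras. Aubert, Moussaoui and Solleveld divided the
parameters into Bernstein components $\Phie(\cG(F))^{\fs^\vee}$ as well \cite{AMS1}, and in
\cite{AMS3} they constructed Hecke algebras for these. Our purpose is to give a simpler proof of
their main result, \cite[Theorem 1]{AMS3}.

\begin{thmintro}\label{thm:A} {\rm [see Theorem \ref{thm:main}]}
\enuma{
\item Each Bernstein component $\Phie(\cG(F))^{\fs^\vee}$ canonically determines a twisted affine
Hecke algebra $\cH(\fs^\vee,\vec{\mb z})$, with central variables $\mb z_1,\ldots,\mb z_d$.
\item For all $\vec z \in \R_{>0}^d$, the irreducible modules on which $\vec{\mb z}$ acts as $\vec z$
are in canonical bijection with $\Phie(\cG(F))^{\fs^\vee}$.
\item If all $z_j \geq 1$, the tempered modules correspond to the bounded parameters.
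\item If all $z_j > 1$ and the component contains a discrete parameter, the essentially discrete
series modules correspond to the discrete parameters.
\item The bijection commutes with twisting by unramified characters of $\cG(F)$.
}
\end{thmintro}

The proof in \cite{AMS3} starts from the standard modules that \cite{AMS2} constructs by equivariant
homology for disconnected groups. These are extended to several parameters, some of which may vanish,
and are carried through two reduction theorems. The algebra is then assembled by finding a root system
in the centralizer of inertia, rescaling its roots, and checking its labels case by case.

We instead compare both sides with a set that does not involve $\vec z$:
\begin{equation}\label{eq:plan}
\Phie(\cG(F))^{\fs^\vee} \;\longleftrightarrow\; (\fa \q \tW)_\natural \;\longleftrightarrow\;
\Irr_{\vec z}\, \cH(\fs^\vee,\vec{\mb z}).
\tag{1}
\end{equation}
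Here $\fa$ is the Lie algebra of the Bernstein torus and $\tW$ is a crystallographic group acting on it.
The middle term consists of the $\tW$-orbits of pairs $(\xi,\pi)$, where $\xi \in \fa$ and $\pi$ is an
irreducible projective representation of the stabilizer $\tW_\xi$. Three observations make this work.
\begin{itemize}
\item The bounded parameters whose centralizer jumps form a family of hyperplanes, and the reflections
in them have canonical lifts. The root datum and its labels follow from this at once
(Proposition \ref{prop:datum} and Paragraph \ref{par:roots}).
\item The generalized Springer correspondence is a double centralizer property. In that form it passes to
disconnected groups by Frobenius reciprocity, and the 2-cocycle becomes the ordinary Clifford cocycle
of the cuspidal enhancement (Proposition \ref{prop:springer}). This gives the first bijection in
\eqref{eq:plan}.
\item Taking Langlands quotients and taking lowest $W$-types are functors, defined without geometry.
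They commute with all diagram automorphisms, so they pass to crossed products with any 2-cocycle
(Theorem \ref{thm:graded}). With a single localization this gives the second bijection.
\end{itemize}
No result of \cite{AMS2,AMS3} is used, and from \cite{AMS1} we need only the cuspidal support map.
The substantial inputs are Lusztig's theorems for connected groups, stated as Theorems
\ref{thm:roots}, \ref{thm:GSC} and \ref{thm:temp}, on which \cite{AMS3} also rests, and the Langlands
classification.

We depart from \cite{AMS3} in one respect. The detailed version \cite[Theorem 3.18]{AMS3} also requires
that the torus of the algebra is the Bernstein torus $\fs^\vee_\cL$, that its finite group is
$W_{\fs^\vee}$, and that central characters correspond to cuspidal supports. Section \ref{sec:example}
shows that these requirements cannot always be met with a scalar valued 2-cocycle. We therefore use a
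canonical finite cover of $\fs^\vee_\cL$, which leaves the space of central characters unchanged. Whenever
the cocycle descends, the same proof also works on $\fs^\vee_\cL$ (Remark \ref{rem:descend}). We do not
compare our modules with the homological standard modules of \cite{AMS3}.\\

Let us indicate where the ideas come from. Lowest $W$-types go back to Barbasch and Moy \cite{BaMo}. They
were used for geometric parameters by Ciubotaru \cite{Ciu}, and for extensions by finite groups by
Barbasch and Ciubotaru \cite[\S 3.5--3.6]{BaCi}. Their combination with the Langlands classification is
close to Solleveld's comparison of a Hecke algebra with its specialization at $\vec z = 1$ \cite{Sol1}.
The proof of Theorem \ref{thm:reduction} is a condensed form of Lusztig's \cite[\S 8--9]{Lus3}.

Affine reflection groups are attached to cuspidal data in \cite{Lus5,LuYu}, and on the $p$-adic side in
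\cite{Mor}. Lifts of the relative Weyl group to the connected centralizer of the cuspidal element were
studied by Bonnaf\'e \cite{Bon}. Propositions \ref{prop:springer} and \ref{prop:quotient} are versions of
\cite[Theorems 5.5 and 9.3]{AMS1}, which we reprove because we need the cocycle explicitly. Abe and
Ohara \cite{AbOh} attach a similar cohomology class to the stabilizer of an enhanced parameter among the
unramified characters. On the $p$-adic side, a finite cover of the Bernstein torus is used in
\cite{Sol2}, and inner forms of $\SL_n$ are treated with families of cocycles in \cite{ABPS}.

\section{Twisted graded Hecke algebras}\label{sec:graded}

Let $G$ be a complex reductive group, not necessarily connected. Let $L$ be a Levi subgroup of $G^\circ$ and
put $T = \rZ(L)^\circ$ and $M = \rZ_G(T)$. Let $\gamma \colon \SL_2(\C) \to L$ be algebraic, and let $v$ and
$h_v$ be the images of the standard nilpotent and semisimple elements of $\mf{sl}_2$. We assume that
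$\pi_0(\rZ_L(v))$ has a cuspidal irreducible representation in the sense of \cite{Lus1}, and we call
$(L,\gamma)$ a cuspidal datum. Then $v$ is distinguished in $L$, so we have finite groups
\[
S^\circ = \rZ_L(\gamma)/T \;\subset\; S = \rZ_M(\gamma)/T \;\subset\; \sN = \rN_{\rZ_G(\gamma)}(T)/T .
\]
The first two are normal in $\sN$, and they equal $\pi_0(\rZ_L(v))$ and $\pi_0(\rZ_M(v))$. For a nonzero
weight $\delta$ of $T$ in $\mf g$, let $c(\delta)$ be the least $c$ with
$\mr{ad}(v)^{c-1} \mf g_\delta = 0$.

\begin{thm}\label{thm:roots} \textup{\cite[Theorem 9.2]{Lus1}, \cite[\S 2]{Lus2}}
\enuma{
\item The nonzero weights of $T$ in $\mf g$ form a root system, possibly non-reduced, with Weyl group
$W = \rN_{G^\circ}(L)/L$.
\item $T$ is a maximal torus of $H = \rZ_G(\gamma)^\circ$, and $\rN_H(T)/T \cong W$. The roots of $H$ are
the roots $\delta$ for which $2\delta$ is not a root.
\item For a root $\delta$ of $H$, $c(\delta)$ is even. If moreover $\mf g_{\delta/2} \neq 0$, then
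$c(\delta) = 2$ and $c(\delta/2)$ is odd.
}
\end{thm}

For a root $\delta$ of $H$ we put $n(\delta) = c(\delta)/2$ if $\mf g_{\delta/2} = 0$, and
$n(\delta) = c(\delta/2)$ otherwise. In both cases
\begin{equation}\label{eq:parity}
n(\delta) \equiv c(\delta)/2 \pmod 2 .
\end{equation}
Fix the nilradical $\mf u$ of a parabolic subalgebra with Levi factor $\Lie(L)$, and let $\Gamma$ be its
stabilizer in $\sN$. Identifying $W$ with $\rN_H(T)/T$, we get $\sN = W \rtimes \Gamma$.

\subsection{Cuspidal supports} \

For a nilpotent $y \in \mf g$ we write $A_y = \pi_0(\rZ_G(y))$ and
\[
Y_y = \{ g \in G : \Ad(g^{-1}) y \in v + \mf u \}.
\]
By \cite[\S 1]{Lus1}, $\dim Y_y \leq \frac12(\dim \rZ_G(y) + \dim \rZ_L(v)) + \dim \mf u$. The irreducible
components that attain this bound are permuted by $A_y$, acting on the left, and by $\Gamma$, acting on the
right. Let $\Sigma_y$ be the part of this permutation representation on which $S^\circ$ acts by a sum of
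cuspidal representations. Left multiplication by $g \in G$ gives a $\Gamma$-isomorphism
$g \colon \Sigma_y \to \Sigma_{\Ad(g)y}$. The same objects for $G^\circ$ get a superscript $\circ$.

Every pair $(y,\rho)$ with $\rho \in \Irr(A_y)$ has a cuspidal quasi-support, unique up to $G$-conjugacy
\cite[\S 5]{AMS1}. In the present notation it is described as follows. For $\epsilon \in \Irr(S)$ cuspidal on
$S^\circ$,
\begin{equation}\label{eq:support}
(y,\rho) \text{ has support } [M,v,\epsilon]_G \quad\Longleftrightarrow\quad
\rho \otimes \epsilon^* \text{ occurs in } \Sigma_y .
\end{equation}
Indeed, $(\Sigma_y \otimes \epsilon)^S$ is the top degree stalk at $y$ of the complex induced from
$(M,v,\epsilon)$.

\begin{thm}\label{thm:GSC} \textup{\cite[Theorems 6.5 and 9.2]{Lus1}} \
Suppose that $G$ is connected. There is an action of $W$ on each $\Sigma_y$, which commutes with $S^\circ$ and
with the maps $g$, and is respected by all isomorphisms of the data $(G,L,\gamma,\mf u,y)$. The map
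\begin{equation}\label{eq:GSC}
(y,\rho) \mapsto \Hom_{A_y}(\rho,\Sigma_y)
\end{equation}
is a bijection, from the conjugacy classes of pairs with nonzero image to the irreducible representations of
$\sN = W \times S^\circ$ that are cuspidal on $S^\circ$. A given pair has nonzero image for only one
conjugacy class of cuspidal data.
\end{thm}

We normalize this action as the one of \cite{Lus2} tensored with the sign character.

\begin{prop}\label{prop:springer}
For arbitrary $G$, the action of $\Gamma$ on $\Sigma_y$ extends to $\sN$, in such a way that
\begin{equation}\label{eq:restr}
\Sigma_y = \bigoplus\nolimits_{g \in G/G^\circ} g\, \Sigma^\circ_{\Ad(g^{-1})y}
\quad \text{as } W \times S^\circ\text{-representations.}
\end{equation}
Then \eqref{eq:GSC} is a bijection, from the $G$-conjugacy classes of pairs with nonzero image to the
irreducible $\sN$-representations that are cuspidal on $S^\circ$. It does not depend on $\mf u$, and it commutes
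with isomorphisms of $(G,L,\gamma)$.
\end{prop}
\begin{proof}
The decomposition \eqref{eq:restr} comes from the connected components of $G$, and we use it to define the
action of $W$. This action commutes with the maps $g$. Right multiplication by $a^{-1}$, for $a \in \Gamma$,
is conjugation by $a$ followed by left multiplication by $a^{-1}$. Conjugation by $a$ respects the action in
Theorem \ref{thm:GSC}, so $W \rtimes \Gamma$ acts on $\Sigma_y$.

By the double centralizer theorem, the asserted bijectivity is equivalent to the following two statements.
\begin{enumerate}[(i)]
\item $\Hom_\sN(\Sigma_y,\Sigma_{y'})$ is spanned by the $g \in G$ with $\Ad(g)y = y'$.
\item Each irreducible $\sN$-representation which is cuspidal on $S^\circ$ occurs in some $\Sigma_y$.
\end{enumerate}
Both hold for $G^\circ$. The map $\Gamma/S^\circ \to G/G^\circ$ is injective. Its image is $G'/G^\circ$, where
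$G'$ is the stabilizer of the $G^\circ$-conjugacy class of $(L,\gamma)$, because $W$ is transitive on the
choices of $\mf u$.

First let $G = G'$. Then $\Sigma_y$ is induced from the $W \times S^\circ$-representation $\Sigma_y^\circ$, which
gives (ii). By Frobenius reciprocity and \eqref{eq:restr},
\[
\Hom_\sN(\Sigma_y,\Sigma_{y'}) = \bigoplus\nolimits_{g \in G/G^\circ} g \circ
\Hom_{W \times S^\circ} \big( \Sigma^\circ_y, \Sigma^\circ_{\Ad(g^{-1})y'} \big).
\]
So (i) follows from (i) for $G^\circ$.

In general $\Sigma_y = \bigoplus_{g \in G/G'} g\, \Sigma'_{\Ad(g^{-1})y}$ as $\sN$-representations, where the
prime refers to $G'$. So (ii) holds. The summand for $g$ belongs to the cuspidal datum $\Ad(g)(L,\gamma)$, and
these data are not $G^\circ$-conjugate for different cosets. By Theorem \ref{thm:GSC} the summands have no
common $\rZ_{G^\circ}(y)$-constituent. Hence the projections onto them lie in the span of $\rZ_{G^\circ}(y)$, and
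(i) follows from (i) for $G'$.

The construction commutes with isomorphisms of $(G,L,\gamma,\mf u)$. Another choice of $\mf u$ is obtained by
conjugation with an element of $\rN_H(T)$, which acts on $G$ and on $\sN$ by inner automorphisms.
\end{proof}

\subsection{Irreducible modules} \

Let $\fa$ be the complexification of a Euclidean space $\fa_\R$. Let $R^+ \subset \fa_\R^*$ be a positive system
in a reduced root system $R$, with Weyl group $W$, and let $\kappa \colon R \to \R$ be $W$-invariant. The graded
Hecke algebra $\HH$ is $\cO(\fa) \otimes \C[W]$, with the relations
\[
N_{s_\alpha} \theta - s_\alpha(\theta) N_{s_\alpha} = \kappa(\alpha) (\theta - s_\alpha(\theta))/\alpha
\qquad (\alpha \text{ simple},\ \theta \in \cO(\fa)).
\]
It depends on $\alpha$ and $\kappa(\alpha)$ only through $\kappa(\alpha)/\alpha$. All modules will be finite
dimensional, and their weights are taken with respect to $\cO(\fa)$. A module is \emph{tempered} if the real
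part $\mu$ of every weight satisfies
\begin{equation}\label{eq:tempered}
\varpi(\mu) \leq 0 \quad \text{for all dominant } \varpi \in \fa_\R^* ,
\end{equation}
that is, if $\mu$ lies in the cone spanned by the negative coroots. It is \emph{essentially discrete series} if
instead
\begin{equation}\label{eq:ds}
\varpi(\mu) < 0 \quad \text{for all nonzero dominant } \varpi \in \R R .
\end{equation}

We call $\HH$ \emph{geometric} if it comes from a connected group $G$ with a cuspidal datum, as follows. We have
$\fa = \mf t \oplus \mf z$, the roots are those of $H$, extended by zero on $\mf z$, and
$\kappa(\delta) = 2 n(\delta) r(\delta)$. Here $r \colon R \to \R_{\geq 0}$ is constant on each irreducible
component. For constant $r$ and $\mf z = 0$ this is the algebra of \cite{Lus2}. Fix a cuspidal
$\epsilon^\circ \in \Irr(S^\circ)$. We say that $y$ is \emph{attached} to $\pi \in \Irr(W)$ if
$\pi \otimes (\epsilon^\circ)^*$ occurs in $\Sigma_y$, and we let $h_y$ be the semisimple member of an
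$\mf{sl}_2$-triple for $y$.

\begin{thm}\label{thm:temp}
\textup{\cite[Theorems 1.15, 1.21, 1.22]{Lus6}, \cite[\S 8.13, \S 10.13]{Lus4}} \
Let $G$ be connected semisimple, $\mf z = 0$ and $r > 0$ constant. There is a bijection $\pi \mapsto U_\pi$ from
$\Irr(W)$ to the irreducible tempered $\HH$-modules with real weights. If $y$ is attached to $\pi$, then:
\enuma{
\item $U_\pi |_W$ is the sum of $\pi$ and of representations attached to orbits strictly larger than that of $y$;
\item $U_\pi$ is essentially discrete series if and only if $y$ is distinguished;
\item the $t \in \mf t$ with $h_v + t \in \Ad(G) h_y$ form one $W$-orbit, and the weights of $U_\pi$ lie in
$r W t$.
}
\end{thm}

These are Lusztig's modules $E_{y,r h_y,r,\rho}$, twisted by the Iwahori--Matsumoto involution. The bijection and
part (a) are recorded in this form in \cite[\S 3.5]{BaCi}. The orbit in (c) is stable under $-1$, since $h_y$ is
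conjugate to $-h_y$ and $h_v$ is $L$-conjugate to $-h_v$. For general $r$, the notation $rt$ means that we scale
$t$ separately on each irreducible component.

\begin{lem}\label{lem:lowest}
Let $\HH$ be geometric. There is a unique bijection $\pi \mapsto U_\pi$, from $\Irr(W)$ to the irreducible tempered
modules with real weights, such that $\pi$ occurs in $U_\pi$. It occurs there once. The weights are as in Theorem
\ref{thm:temp}.c, and Theorem \ref{thm:temp}.b holds if $r > 0$ everywhere.
\end{lem}
\begin{proof}
Root spaces for different irreducible components of $R$ commute. So, up to isogeny, $G$ is a product of semisimple
groups $G_j$, one for each component, and a subgroup of $L$. Accordingly $\HH$ is the tensor product of the algebras
for the $G_j$ and a polynomial algebra, and the correspondence of Theorem \ref{thm:GSC} factors as well.

If $r > 0$ on $G_j$, we apply Theorem \ref{thm:temp}. If $r = 0$ on $G_j$, the weights of any module form a
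$W$-stable set. Such a set satisfies \eqref{eq:tempered} only if it is $\{0\}$, so the irreducible tempered modules
with real weights are just the irreducible representations of the Weyl group.

Taking tensor products, we get a bijection with the stated properties, for which the matrix of multiplicities
$[U_\pi : \pi']$ is unitriangular. In such a matrix the identity is the only permutation that meets no zero entry.
This proves uniqueness.
\end{proof}

By uniqueness, this bijection does not depend on $G$ or $\epsilon^\circ$, and it commutes with all isomorphisms of
the data $(\fa,R^+,\kappa)$.

Let $\fR$ be a finite group acting on $(\fa_\R,R^+,\kappa)$, and let $\natural$ be a 2-cocycle of $\fR$ with values
in $\C^\times$. We inflate it to $\cW = W \rtimes \fR$ and write $u_w$ for the standard basis of $\C[\cW,\natural]$.
The twisted graded Hecke algebra is $\HH' = \HH \rtimes \C[\fR,\natural]$.

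\begin{thm}\label{thm:graded}
Let $\HH$ be geometric. There is a bijection $(\nu,\pi) \mapsto V_{\nu,\pi}$, from the $\cW$-orbits of pairs
$\nu \in \fa_\R$, $\pi \in \Irr\, \C[\cW_\nu,\natural]$, to the irreducible $\HH'$-modules with real weights. It
commutes with isomorphisms of the data that define $\HH'$, and with translation by $\fa_\R^{\cW}$.

Take $\nu$ dominant, and let $y$ be attached, for the group $\rZ_G(\nu)$, to a constituent of $\pi|_{W_\nu}$.
\enuma{
\item $V_{\nu,\pi}$ is tempered if and only if $\nu = 0$.
\item If $r > 0$, then $V_{\nu,\pi}$ is essentially discrete series if and only if all roots vanish on $\nu$ and
$y$ is distinguished.
\item The weights of $V_{\nu,\pi}$ lie in $\cW(\nu + rt)$, where $h_v + t \in \Ad(\rZ_G(\nu)) h_y$.
}
\end{thm}
\begin{proof}
For dominant $\nu$, the subalgebra $\HH_\nu = \cO(\fa) \otimes \C[W_\nu]$ is the geometric algebra for $\rZ_G(\nu)$.
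Let $\mc T_\nu$ be the category of semisimple $\HH_\nu$-modules obtained from tempered ones with real weights by
translation over $\nu$. Consider the functors
\[
\bigoplus\nolimits_\nu \mr{Rep}(W_\nu) \xleftarrow{\;\flat\;} \bigoplus\nolimits_\nu \mc T_\nu
\xrightarrow{\;J\;} \{ \text{semisimple } \HH\text{-modules with real weights} \} .
\]
The functor $\flat$ takes, in each $U_\pi$-isotypic component, the $\pi$-isotypic subspace. It is bijective on simple
objects by Lemma \ref{lem:lowest}. The functor $J$ sends $U \in \mc T_\nu$ to the largest semisimple quotient of
$\HH \otimes_{\HH_\nu} U$. The Langlands classification \cite{Eve} says that $J$ too takes simple objects bijectively
to simple objects. As the categories are semisimple, both functors are equivalences.

By Clifford theory an irreducible $\HH'$-module is semisimple over $\HH$. So it is an object of the right hand
category, together with operators $u_w$ $(w \in \fR)$ that intertwine the action of $w$ on $\HH$ and multiply by
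$\natural$. Both $\flat$ and $J$ commute with $\fR$, so they transport such operators bijectively. On the left hand
side, an irreducible object with such operators is the same as an $\fR$-orbit of pairs $(\nu,\pi)$, with $\nu$ dominant
and $\pi$ irreducible over $\C[W_\nu \rtimes \fR_\nu,\natural] = \C[\cW_\nu,\natural]$. This gives the bijection. No
choices were made, so it commutes with isomorphisms and translations.

Over $\HH$, the module $V_{\nu,\pi}$ is a sum of $\fR$-conjugates of $J(U)$, where $U \in \mc T_\nu$ belongs to the
chosen constituent of $\pi|_{W_\nu}$. This gives (c). The irreducible tempered modules with real weights are the simple
objects of $\mc T_0$, which gives (a). If $J(U)$ is essentially discrete series, it is a translate of a tempered module
by a vector $\nu'$ on which all roots vanish. Then it lies in $\mc T_{\nu'}$, so $\nu = \nu'$. For such $\nu$ we have
$J(U) = U$, and (b) follows from Lemma \ref{lem:lowest}.
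\end{proof}

\section{Twisted affine Hecke algebras}\label{sec:affine}

We recall the class of algebras used in \cite{AMS3}. Take a reduced based root datum with torus $X$, roots $R$ and Weyl
group $W$. Take $W$-invariant labels $\lambda,\lambda^* \colon R \to \Z_{\geq 0}$, with
$\lambda^*(\alpha) = \lambda(\alpha)$ unless $\alpha^\vee \in 2 X_*(X)$. Write $R = R_1 \sqcup \cdots \sqcup R_d$ as a
union of orthogonal subsystems. For $\alpha \in R_j$ we abbreviate $\mb z = \mb z_j$, $\lambda = \lambda(\alpha)$,
$\lambda^* = \lambda^*(\alpha)$ and put
\begin{equation}\label{eq:f}
f_\alpha = \mb z^{\lambda}\, \frac{(1 - \mb z^{-\lambda-\lambda^*} \theta_{-\alpha})
(1 + \mb z^{-\lambda+\lambda^*} \theta_{-\alpha})}{1 - \theta_{-2\alpha}} .
\end{equation}
The affine Hecke algebra is the free $\cO(X)[\vec{\mb z}^{\pm 1}]$-module with basis $\{N_w : w \in W\}$. The $\mb z_j$
are central, $N_w N_{w'} = N_{ww'}$ if the lengths add, and for simple $\alpha$ and $\theta \in \cO(X)$
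\[
(N_{s_\alpha} + \mb z^{-\lambda})(N_{s_\alpha} - \mb z^{\lambda}) = 0, \qquad
\theta N_{s_\alpha} - N_{s_\alpha} s_\alpha(\theta) = (f_\alpha - \mb z^{-\lambda})(\theta - s_\alpha(\theta)).
\]
A \emph{twisted affine Hecke algebra} is its crossed product with $\C[\fR,\natural]$, where $\natural$ is a scalar valued
2-cocycle of a finite group $\fR$. As in \cite[\S 3.3]{AMS3}, $\fR$ acts on $X$ by affine transformations, preserving the
unitary part, the simple roots and the family $(f_\alpha)$. Temperedness and essentially discrete series are defined by
\eqref{eq:tempered} and \eqref{eq:ds}, where $\mu$ is the logarithm of the absolute value of an $\cO(X)$-weight.

Put $\cW = W \rtimes \fR$. By \cite[\S 5]{Lus3}, the assignment
\begin{equation}\label{eq:embed}
N_{s_\alpha} \mapsto (1 + s_\alpha) f_\alpha - \mb z^{-\lambda}
\end{equation}
defines a homomorphism into $\C(X)[\vec{\mb z}^{\pm 1}] \rtimes \C[\cW,\natural]$. It sends $N_w$ to $w$ times a nonzero
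function, plus shorter terms. So it is injective, also after specializing $\vec{\mb z}$. In the same way,
$N_{s_\alpha} \mapsto (1 + s_\alpha)(\alpha + \kappa(\alpha))/\alpha - 1$ embeds a graded Hecke algebra in
$\C(\fa) \rtimes W$.

The next notion describes such algebras without a base point.

\begin{defn}\label{def:wall}
Let $\fa = \fa_\R \oplus E$ be the complexification of a Euclidean space, with $E = i \fa_\R$. A \emph{wall datum}
consists of:
\begin{itemize}
\item a group $\tW$ of affine isometries of $E$, and a normal subgroup $\Lambda$ of finite index, which is a full lattice
of translations;
\item a $\tW$-stable set of hyperplanes $D \subset E$, called walls, whose reflections generate a subgroup
$\Waff \subset \tW$, all of whose translations lie in $\Lambda$;
\item $\tW$-invariant labels $k_D \in \Z_{>0}$, such that parallel walls have labels of the same parity;
\item a 2-cocycle $\natural$ of $\tW / \Waff \Lambda$.
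\end{itemize}
\end{defn}

We extend the action of $\tW$ to $\fa$ and put $X = \fa/\Lambda$ and $\cW = \tW/\Lambda$. Thus
$\cW_{\xi + \Lambda} \cong \tW_\xi$ for $\xi \in \fa$. The twisted extended quotient is
\[
(\fa \q \tW)_\natural = \{ (\xi,\pi) : \xi \in \fa,\ \pi \in \Irr\, \C[\tW_\xi,\natural] \} / \tW .
\]

\begin{prop}\label{prop:datum}
A wall datum determines a reduced root datum with torus $X$. Together with a positive system, it determines a twisted
affine Hecke algebra $\cH$ with finite group $\cW$ and cocycle $\natural$. It has one variable for each $\tW$-orbit of
irreducible components of the root system.
\end{prop}
\begin{proof}
The walls in one direction form an infinite discrete family, stable under the reflections in its members. So they are
equally spaced, say $D_l = \{ b = 2 \pi i l \}$ $(l \in \Z)$, for an affine function $b$ with linear part
$\beta \in \fa_\R^*$. As $\Lambda$ permutes the $D_l$, $\beta$ is a character of $X$. The product $s_{D_1} s_{D_0}$ is
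the translation by $2 \pi i \beta^\vee$, so $\beta^\vee$ is a cocharacter of $X$. Put $\alpha = \beta/2$ if that is a
character, and $\alpha = \beta$ otherwise. The set $R$ of all $\pm\alpha$ is finite and $\tW$-stable, so it gives a
reduced root datum. Its Weyl group $W$ is the image of $\Waff$ in $\cW$. Hence $\cW = W \rtimes \fR$, where $\fR$ is the
stabilizer of the positive system.

The label of $D_l$ depends only on $l$ modulo 2. Let $k_0,k_1$ be the labels of $D_0,D_1$. If $\alpha = \beta$, then some
element of $\Lambda$ changes the parity of $l$, so $k_0 = k_1$. Define
\begin{equation}\label{eq:fwall}
f_\alpha = \mb z^{(k_0 + k_1)/2}\, \frac{(1 - \mb z^{-k_0} e^{-b/2})(1 + \mb z^{-k_1} e^{-b/2})}{1 - e^{-b}} .
\end{equation}
Replacing $b$ by $b - 2 \pi i$ exchanges $k_0$ and $k_1$ and does not change $f_\alpha$. So $f_\alpha$ is a rational
function on $X$, and $w(f_\alpha) = f_{w\alpha}$ for all $w \in \tW$. Let $\cH$ be the subalgebra of
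$\C(X)[\vec{\mb z}^{\pm 1}] \rtimes \C[\cW,\natural]$ generated by
\begin{equation}\label{eq:generators}
\cO(X)[\vec{\mb z}^{\pm 1}], \qquad \C[\fR,\natural], \qquad (1 + s_\alpha) f_\alpha \quad (\alpha \text{ simple}).
\end{equation}
To recognize it, number the walls for each simple root so that $k_0 \geq k_1$. Move the origin to a point of $E$ which
lies on $D_0$ for every simple root. Then $W$ acts linearly on $X$, and \eqref{eq:fwall} becomes \eqref{eq:f}. Here
$\lambda = (k_0 + k_1)/2$, while $\lambda^* = (k_0 - k_1)/2$ if $\alpha = \beta/2$ and $\lambda^* = \lambda$ if
$\alpha = \beta$. These are nonnegative integers. By \eqref{eq:embed}, $\cH$ is a twisted affine Hecke algebra.
\end{proof}

Let $\cH_{\vec z}$ be the specialization at $\vec z \in \R_{>0}^d$. It is finite over the central subalgebra
$\cO(X)^\cW$, so its irreducible modules have finite dimension and admit a central character in $X/\cW = \fa/\tW$.

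\subsection{Reduction to graded Hecke algebras} \

Let $\vec z \in \R_{\geq 1}^d$ and put $r(\alpha) = \log z_j$ for $\alpha \in R_j$. For $x \in E$, let $R_x \subset R$
consist of the roots that have a wall through $x$, and put $R_x^+ = R_x \cap R^+$. Then $\tW_x = W_x \rtimes \fR_x$, where
$W_x = W(R_x)$ and $\fR_x$ is the stabilizer of $R_x^+$. Let $\HH_x$ be the graded Hecke algebra for $R_x^+$ with
\[
\kappa(\alpha)/\alpha = 2 k_D\, r(\alpha)/\beta \qquad (D \text{ the wall for } \alpha \text{ through } x),
\]
and put $\HH'_x = \HH_x \rtimes \C[\fR_x,\natural]$. We call $w \in \tW$ \emph{positive at $x$} if
$w R_x^+ \subset R^+$. Such a $w$ induces an isomorphism $\HH'_x \to \HH'_{wx}$. Every coset $w W_x$ contains an element
which is positive at $x$.

For an $\cH_{\vec z}$-module $V$, let $V_x$ be the sum of its generalized weight spaces for the weights in $x + \fa_\R$.

\begin{thm}\label{thm:reduction}
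\enuma{
\item $V_x$ is naturally an $\HH'_x$-module, with the weights shifted by $-x$. This gives a bijection from the irreducible
$\cH_{\vec z}$-modules with central character in $\tW(x + \fa_\R)$ to the irreducible $\HH'_x$-modules with real weights.
\item If $w$ is positive at $x$, then $V_{wx}$ is the transport of $V_x$ along $\HH'_x \to \HH'_{wx}$.
\item An irreducible $V$ as in (a) is tempered if and only if $V_x$ is. It is essentially discrete series if and only if
$V_x$ is and $\R R_x = \R R$.
}
\end{thm}
\begin{proof}
(a), (b) Fix $\mu \in \fa_\R$. Let $\hat\cO$ be the completion of $\cO(X)$ at the orbit $\cW(x + \mu)$, and let
$\hat{\mc K}$ be its total ring of fractions. The completion $\hat\cH$ of $\cH_{\vec z}$ at this central character is the
subalgebra of $\hat{\mc K} \rtimes \C[\cW,\natural]$ generated by $\hat\cO$ and \eqref{eq:generators}. For $x' \in \cW x$,
let $1_{x'} \in \hat\cO$ be the idempotent of the points in $x' + \fa_\R$. On $x' + \fa_\R$, formula \eqref{eq:fwall} shows:
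\begin{itemize}
\item if $\alpha \notin R_{x'}$, then $f_\alpha$ has no zeros or poles;
\item if $\alpha \in R_{x'}$, then $f_\alpha$ is a unit times $(\beta + 2 k_D r(\alpha))/\beta$, in the coordinates centred
at $x'$.
\end{itemize}
Let $B_{x'}$ be the algebra generated by $1_{x'} \hat\cO$, by $\C[\fR_{x'},\natural] 1_{x'}$ and by the
$(1 + s_\alpha) f_\alpha 1_{x'}$ with $\alpha$ simple in $R_{x'}^+$. By the second bullet, $B_x$ is the completion of
$\HH'_x$ at the central character $\tW_x \mu$.

Call $u_w 1_{x'}$ an \emph{arrow} if $w$ is positive at $x'$. Up to scalars the arrows form a connected groupoid on $\cW x$.
Conjugation by $u_w 1_{x'}$ maps $B_{x'}$ onto $B_{wx'}$, and the arrows from $x'$ to itself lie in $B_{x'}$. So the arrows
and the $B_{x'}$ generate a matrix algebra $B$ over $1_x B 1_x = B_x$. Both (a) and (b) follow once we show that
$B = \hat\cH$.

The elements $u_w 1_{x'}$ with $w \in \fR$ are arrows. Let $\alpha \in R^+$ be simple. If $\alpha \in R_{x'}$, then it is
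simple in $R^+_{x'}$ and $(1 + s_\alpha) f_\alpha 1_{x'} \in B_{x'}$. Otherwise $s_\alpha 1_{x'}$ is an arrow and
$f_\alpha 1_{x'}$ is a unit of $1_{x'} \hat\cO$. Hence $\hat\cH \subset B$.

In the latter case we also see that $s_\alpha 1_{x'} \in \hat\cH$. Let $w$ be positive at $x'$, and write
$w = w_0 s_{\alpha_l} \cdots s_{\alpha_1}$ with $w_0 \in \fR$ and $l$ minimal. No positive root which $w$ makes negative lies
in $R_{x'}$. So $\alpha_m \notin R_{s_{\alpha_{m-1}} \cdots s_{\alpha_1} x'}$ for all $m$, and $u_w 1_{x'}$ is a product of
elements of $\hat\cH$. Thus $\hat\cH$ contains all arrows.

Finally let $\alpha$ be simple in $R_{x'}^+$. Inside the dominant chamber of $R_{x'}^+$ there is a chamber of $R$ with a face
in $\ker \alpha$. Let $w \in W$ map it to the dominant chamber of $R^+$. Then $w$ is positive at $x'$ and $w\alpha$ is
simple, so
\[
(1 + s_\alpha) f_\alpha 1_{x'} = (w^{-1} 1_{wx'}) \cdot (1 + s_{w\alpha}) f_{w\alpha} \cdot (w 1_{x'}) \in \hat\cH .
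\]
Hence $B \subset \hat\cH$.

(c) By (b), the real parts of the weights of $V$ are the $w\mu'$, where $\mu'$ is a weight of $V_x$ and $w$ is positive at
$x$. For these $w$, the images under $w^{-1}$ of the closed dominant chamber of $R^+$ together form the closed dominant
chamber of $R_x^+$. So $V$ satisfies \eqref{eq:tempered} if and only if $V_x$ does. Likewise $V$ satisfies \eqref{eq:ds} if
and only if $\varpi(\mu') < 0$ for all $\mu'$ and all nonzero $R_x^+$-dominant $\varpi \in \R R$. If $\R R_x \neq \R R$,
some nonzero $\varpi \in \R R$ is orthogonal to $R_x$, and this condition fails for $\varpi$ or for $-\varpi$. If
$\R R_x = \R R$, the condition is \eqref{eq:ds} for $V_x$.
\end{proof}

\subsection{Parametrization of irreducible representations} \

Suppose now that every $\HH_x$ is geometric, for a connected group $G_x^\circ$. For $\xi = x + \nu$ with $x \in E$ and
$\nu \in \fa_\R$ we write
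\[
G_\xi^\circ = \rZ_{G_x^\circ}(\nu), \qquad R_\xi = \{ \alpha \in R_x : \alpha(\nu) = 0 \}, \qquad W_\xi = W(R_\xi).
\]
If $\zeta \in \fa$ is fixed by the linear parts of $\tW$, then translation by $\zeta$ on $X$ commutes with $\cW$ and fixes
every $f_\alpha$. It gives an automorphism of $\cH$, and we let $\zeta \otimes V$ be the twist of $V$ whose weights are
shifted by $\zeta$.

\begin{thm}\label{thm:affine}
For every $\vec z \in \R_{>0}^d$ there is a canonical bijection $(\xi,\pi) \mapsto V_{\xi,\pi}$ from $(\fa \q \tW)_\natural$
to $\Irr(\cH_{\vec z})$. Let $y \in \Lie(G_\xi^\circ)$ be attached to a constituent of $\pi|_{W_\xi}$.
\enuma{
\item If all $z_j \geq 1$, then $V_{\xi,\pi}$ is tempered if and only if $\xi \in E$.
\item If all $z_j > 1$, then $V_{\xi,\pi}$ is essentially discrete series if and only if $\R R_\xi = \R R$ and $y$ is
distinguished in $G_\xi^\circ$.
\item The central character of $V_{\xi,\pi}$ is $\tW(\xi + \sum_j \log(z_j) t_j)$, where $h_v + t \in \Ad(G_\xi^\circ) h_y$
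and $t_j$ is the component of $t$ in $\R R_j^\vee$.
\item $V_{\xi + \zeta,\pi} = \zeta \otimes V_{\xi,\pi}$ for $\zeta$ as above.
}
\end{thm}
\begin{proof}
By \eqref{eq:fwall}, $f_\alpha$ does not change if we replace $(\alpha,\mb z)$ by $(-\alpha,\mb z^{-1})$. So the generators
\eqref{eq:generators} do not change if we replace $(R^+ \cap R_j, z_j)$ by $(-(R^+ \cap R_j), z_j^{-1})$. We do this for every
$j$ with $z_j < 1$. It does not affect (c), as $t_j$ is $W_\xi$-conjugate to $-t_j$. Thus we may assume that all $z_j \geq 1$.

We have $\tW_\xi = (\tW_x)_\nu$. Let $V_{\xi,\pi}$ be the irreducible module with $(V_{\xi,\pi})_x = V_{\nu,\pi}$. By Theorems
\ref{thm:graded} and \ref{thm:reduction}.a, this parametrizes the irreducible modules with central character in
$\tW(x + \fa_\R)$ by the $\tW_x$-orbits of pairs $(\nu,\pi)$. Any other point of $\tW x$ is $wx$ with $w$ positive at $x$. By
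Theorem \ref{thm:reduction}.b and the naturality in Theorem \ref{thm:graded}, $V_{w(\xi,\pi)} = V_{\xi,\pi}$. So the bijection
is well defined. Parts (a)--(c) combine Theorem \ref{thm:graded} with Theorem \ref{thm:reduction}.c. Part (d) holds because
both steps commute with translation by $\zeta$.
\end{proof}

\section{Langlands parameters}\label{sec:Langlands}

We follow the conventions of \cite{AMS1}. Let $\mb W_F \supset \mb I_F$ be the Weil and inertia groups, let $\Fr$ be a Frobenius
element, and let $\deg \colon \mb W_F \to \Z$ be the unramified homomorphism with $\deg(\Fr) = 1$. Fix a finite quotient of
$\mb W_F$ through which it acts on $\cG^\vee$. An L-parameter
$\phi \colon \mb W_F \times \SL_2(\C) \to {}^L \cG = \cG^\vee \rtimes \mb W_F$ is \emph{bounded} if $\phi(\mb W_F)$ is relatively
compact in the corresponding finite form of ${}^L\cG$. It is \emph{discrete} if its centralizer in $\cG^\vee$ is finite modulo
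$\rZ(\cG^\vee)^{\mb W_F}$.

We write $\phi \approx \phi'$ for conjugacy under $\rZ(\cG^\vee)$. Let $\Gsc$ be the simply connected cover of
$\cG^\vee_{\mr{der}}$, and put
\[
G_\phi = \{ g \in \Gsc : g \phi g^{-1} \approx \phi \text{ on } \mb W_F \}.
\]
This is the group $Z^1_{\Gsc}(\phi|_{\mb W_F})$ of \cite{AMS1}. Up to conjugacy, an enhanced L-parameter is given by
$\phi|_{\mb W_F}$, a nilpotent $y \in \Lie(G_\phi)$ and $\rho \in \Irr(\pi_0(\rZ_{G_\phi}(y)))$.

An inertial class $\fs^\vee$ is represented by a Levi subgroup $\cL$, a discrete L-parameter $\psi$ for $\cL$ and a cuspidal
enhancement $\epsilon$. Put
\[
\fa = \Lie(\rZ(\cL^\vee)^{\mb W_F}) = \mf t \oplus \mf z, \qquad
\mf t = \fa \cap \Lie(\cG^\vee_{\mr{der}}), \qquad \mf z = \Lie(\rZ(\cG^\vee)^{\mb W_F}),
\]
with the real structure coming from the cocharacters. Let $T \subset \Gsc$ be the torus with Lie algebra $\mf t$, let
$M = \rZ_{G_\psi}(T)$, and let $\gamma \colon \SL_2(\C) \to M$ be given by $\psi$. Discreteness means that
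$\rZ_M(\gamma)^\circ = T$, and it implies $T = \rZ(M^\circ)^\circ$. We are in the setting of Section \ref{sec:graded}, with
$L = M^\circ$, and $\epsilon \in \Irr(S)$ is cuspidal on $S^\circ$.

The exponential map sends $\fa$ onto the group $\Xnr({}^L\cL) = ((\rZ(\cL^\vee)^{\mb I_F})_{\mb W_F})^\circ$ of unramified
characters. So, up to conjugation by $\rZ(\cL^\vee)$, which fixes $M$ pointwise, the unramified twists of $\psi$ are the parameters
\[
\psi_\xi(w,g) = \exp(\xi)^{\deg(w)}\, \psi(w,g) \qquad (\xi \in \fa).
\]
We write $G_\xi = G_{\psi_\xi}$, and note that $\rZ_{G_\xi}(T) = M$ for all $\xi$. By definition $\Phie(\cG(F))^{\fs^\vee}$
consists of the conjugacy classes of the triples
\begin{equation}\label{eq:triples}
(\psi_\xi|_{\mb W_F}, y, \rho) \quad \text{such that } (y,\rho) \text{ has support } [M,v,\epsilon]_{G_\xi} .
\end{equation}
By \eqref{eq:support}, $\rZ(\Gsc)$ acts on $\rho$ as it does on $\epsilon$, so all these triples are relevant for $\cG(F)$.

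Choose $n_0 > 0$ such that $\Fr^{n_0}$ acts trivially on $\cG^\vee$ and $\psi(\Fr^{n_0}) = (c,\Fr^{n_0})$ with $c$ centralizing
$\psi$. This is possible because $\mb I_F$ has finite image. As $\psi$ is discrete for $\cL$, we get $c \in \exp(\fa)$ after enlarging
$n_0$. Twisting $\psi$, we may and will assume that $c = 1$. Then $\psi(\mb W_F)$ has finite image in the finite form of ${}^L \cG$,
and
\begin{equation}\label{eq:bounded}
\text{the parameter \eqref{eq:triples} is bounded} \quad\Longleftrightarrow\quad \xi \in E = i \fa_\R .
\end{equation}

\subsection{Extended quotients} \

Consider the group
\[
\cN^+ = \big\{ (g,\eta) \in \rN_{\Gsc}(T) \ltimes \fa : g \psi g^{-1} \approx \psi_\eta \big\} \big/ T .
\]
It acts on $\fa$ by $\xi \mapsto \Ad(g)\xi + \eta$, and $g \psi_\xi g^{-1} \approx \psi_{\Ad(g)\xi + \eta}$. The kernel of the action
is $S$. The stabilizer $\cN^+_\xi$ is the group $\sN$ of Section \ref{sec:graded} for $G = G_\xi$. The linear parts form a finite
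group, which fixes $\mf z$ pointwise, and we fix an invariant inner product on $\fa_\R$. Evaluating at $\Fr^{n_0}$ shows that
$\exp(n_0 \eta) = 1$. So the translation parts lie in a lattice in $E$.

Let $\cN \subset \cN^+$ be the stabilizer of $\epsilon$, and put $\tW = \cN/S$. Let $p \in \C[S]$ be the central idempotent of
$\epsilon^*$, and let $\mc A$ be the commutant of the matrix algebra $p\,\C[S]$ in $p\,\C[\cN]$. By the Skolem--Noether theorem,
\begin{equation}\label{eq:A}
p\,\C[\cN] = \mr{End}(\epsilon^*) \otimes \mc A, \qquad \mc A = \bigoplus\nolimits_{w \in \tW} \C u_w = \C[\tW,\natural]
\end{equation}
for some 2-cocycle $\natural$. Any lift of $w$ to $\cN$ acts on $\mc A$ as conjugation by $u_w$. The graded algebra $\mc A$ is
canonical, and only its basis is a choice.

\begin{prop}\label{prop:quotient}
There is a canonical bijection $\Phie(\cG(F))^{\fs^\vee} \to (\fa \q \tW)_\natural$. It sends the triple \eqref{eq:triples} to
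$(\xi,\pi)$, where $\pi = \Hom_{A_y \times S}(\rho \otimes \epsilon^*, \Sigma_y)$ is computed in $G_\xi$.
\end{prop}
\begin{proof}
Fix $\xi$. By Proposition \ref{prop:springer} and \eqref{eq:support}, the $G_\xi$-classes of pairs $(y,\rho)$ with support
$[M,v,\epsilon]$ correspond to the irreducible representations of $\cN_\xi^+$ that contain $\epsilon^*$. By Clifford theory and
\eqref{eq:A}, the functor $\Hom_S(\epsilon^*,-)$ matches these with $\Irr\, \C[\tW_\xi,\natural]$. As $\xi$ varies, these bijections
commute with $\cN$.

Suppose that $g \in \Gsc$ conjugates a triple for $\xi$ to one for $\xi'$, up to $\approx$. The support is unique up to conjugacy. So,
after multiplying $g$ by an element of $G_{\xi'}$, it fixes $(M,v,\epsilon)$. All $\mf{sl}_2$-triples for $v$ in $M$ are
$\rZ_M(v)$-conjugate, so we can also arrange that $g$ centralizes $\gamma$. Then $(g, \xi' - \Ad(g)\xi)$ lies in $\cN$ and maps $\xi$
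to $\xi'$. Thus the equivalence relations on the two sides agree.
\end{proof}

\subsection{Root systems}\label{par:roots} \

Let $\mf j$ be the centralizer of $\psi(\mb I_F)$ in $\Lie(\Gsc)$. It decomposes into simultaneous eigenspaces $\mf j_{\delta,\omega}$
for $T$ and $\Ad(\psi(\Fr))$, where $\delta \in X^*(T)$ and $\omega$ is a root of unity. We extend $\delta$ by zero on $\mf z$. Then
\begin{equation}\label{eq:Lie}
\Lie(G_\xi) = \bigoplus\nolimits_{\omega e^{\delta(\xi)} = 1} \mf j_{\delta,\omega} .
\end{equation}
In particular $G_{x + \nu}^\circ = \rZ_{G_x^\circ}(\nu)$ for $x \in E$ and $\nu \in \fa_\R$.

We define the \emph{walls} to be the components of the sets $\{ x \in E : \omega e^{\delta(x)} = 1 \}$, for $\delta \neq 0$ and
$\mf j_{\delta,\omega} \neq 0$. They form a locally finite family of hyperplanes, whose union is the locus where $G_x^\circ \neq L$.
Hence $\cN^+$ permutes them. By Theorem \ref{thm:roots}, for $x \in E$ the subgroup
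\[
W_x = \rN_{H_x}(T)/T \subset \cN^+_x, \qquad H_x = \rZ_{G_x}(\gamma)^\circ,
\]
acts faithfully on $E$, as the group generated by the reflections in the walls through $x$.

Let $D$ be a wall. The group $H_x$ is the same for all $x \in D$ that lie on no other wall. We call it $H_D$. It has a unique pair of
roots $\pm\delta_D$, and it is contained in $H_x$ for every $x \in D$. Its Weyl group provides a canonical lift $\dot s_D \in \cN^+$ of
the reflection $s_D$, and $\dot s_D \in W_x$ for all $x \in D$.

\begin{lem}\label{lem:split}
The $\dot s_D$ generate a normal subgroup of $\cN^+$, which is contained in $\cN$ and acts faithfully on $E$.
\end{lem}
\begin{proof}
The group $\Waff$ generated by the $s_D$ is a Coxeter group on the walls of one alcove, and every wall is $\Waff$-conjugate to one of
those \cite[Ch.~V, \S 3]{Bou}. Parallel walls impose no braid relation. Two non-parallel walls $D,D'$ have a common point $x$. Then
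$\dot s_D$ and $\dot s_{D'}$ lie in $W_x$, so they satisfy the same relations as $s_D$ and $s_{D'}$. Hence the lifts for the walls of
the alcove extend to a homomorphic section $\Waff \to \cN^+$. Conjugation by $\cN^+$ permutes the canonical lifts. So the image of the
section contains all $\dot s_D$ and is normal. It meets the normal subgroup $S$ trivially, so it centralizes $S$ and fixes $\epsilon$.
\end{proof}

We identify $\Waff$ with this subgroup. Let $Q \subset \Waff$ be the subgroup of translations. Let $\Lambda_0 \subset \cN$ consist of the
elements $(1,\eta)$ such that all $\delta_D$ vanish on $\eta$. Then $Q$ is a full lattice in the part of $E$ spanned by the coroots. The
group $\Lambda_0$ is a full lattice in the orthogonal complement, since it contains all $\eta$ there with $\exp(\eta) = 1$. So
\[
\Lambda = Q \times \Lambda_0
\]
is a normal lattice of finite index in $\tW$. The normal subgroup $\Waff \Lambda$ of $\cN$ acts faithfully on $E$, so it centralizes $S$.
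We can therefore choose the basis in \eqref{eq:A} such that $u_1 = p$ and $u_{kw} = k u_w$ for all $k \in \Waff \Lambda$. Then $\natural$
is inflated from $\tW / \Waff \Lambda$. The algebra $\C[\tW/\Lambda,\natural]$ is canonical, being the quotient of $\mc A$ by the relations
$u_k = 1$ for $k \in \Lambda$.

Write the walls parallel to $D$ as $D_l = \{ b = 2 \pi i l \}$, as in the proof of Proposition \ref{prop:datum}, and let $\beta$ be the
linear part of $b$. Choose the sign of $\delta_D$ such that $\beta = m_D \delta_D$ with $m_D > 0$. Let $\mf j_{\delta_D,\omega}$ be the root
space for $\delta_D$ in $\Lie(G_x)$, for $x \in D$. The components of $\{ \omega e^{\delta_D} = 1 \}$ are walls, whose indices $l$ form an
arithmetic progression with difference $m_D$. So $m_D$ is an integer. We define
\[
k_D = m_D\, n(\delta_D),
\]
where $n(\delta_D)$ is computed in $G_x$ for any $x \in D$.

\begin{prop}\label{prop:wall}
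The data $\tW$, $\Lambda$, $(k_D)$ and $\natural$ form a wall datum. For $x \in E$, the algebra $\HH_x$ is the geometric graded Hecke
algebra for $G_x^\circ$ and $(L,\gamma)$.
\end{prop}
\begin{proof}
The labels are $\tW$-invariant by transport of structure, and $2 k_D/\beta = 2 n(\delta_D)/\delta_D$. It remains to show that $k_{D_0}$ and
$k_{D_1}$ have the same parity. This is clear if $m_{D_0}$ and $m_{D_1}$ are both even. Otherwise we may assume that $m = m_{D_0}$ is odd.
The wall $D_m$ is a component of the same set $\{ \omega e^{\delta} = 1 \}$ as $D_0$, where $\delta = \delta_{D_0}$. The space
$\mf j_{\delta,\omega}$ contains nonzero $\gamma$-invariants, so $\delta_{D_m} = \delta$ and $m_{D_m} = m$. The two walls share the root space
$\mf j_{\delta,\omega}$, and hence the number $c(\delta)$. By \eqref{eq:parity} their labels have the same parity. Finally
$k_{D_m} = k_{D_1}$, because $m$ is odd.
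\end{proof}

\subsection{Affine Hecke algebras} \

We choose a positive system and define $\cH(\fs^\vee,\vec{\mb z})$ to be the algebra which Proposition \ref{prop:datum} attaches to this wall
datum. Setting variables equal gives the versions with fewer variables.

Let $\Lambda_{\max} \supset \Lambda$ be the group of all translations in $\tW$. Unwinding the definitions, $\fa/\Lambda_{\max}$ is the Bernstein
torus $\fs^\vee_\cL$, that is, the set of unramified twists of $(\psi,\epsilon)$ up to $\cL^\vee$-conjugacy. The quotient $\tW/\Lambda_{\max}$ is
the group $W_{\fs^\vee}$ of \cite{AMS1}. Thus $X$ is a finite cover of $\fs^\vee_\cL$, and central characters lie in
$\fa/\tW = \fs^\vee_\cL / W_{\fs^\vee}$.

The exponential map sends $\mf z$ onto $\Xnr({}^L\cG)$. An element $\zeta$ of the kernel satisfies $\psi_\zeta \approx \psi$, so it lies in
$\Lambda_0$. Hence $\Xnr({}^L\cG)$ acts on $X$ by translations, and on $\cH(\fs^\vee,\vec{\mb z})$ by automorphisms.

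\begin{thm}\label{thm:main}
\enuma{
\item The twisted affine Hecke algebra $\cH(\fs^\vee,\vec{\mb z})$ depends only on $\fs^\vee$, up to isomorphisms which are canonical modulo inner
automorphisms.
\item For every $\vec z \in \R_{>0}^d$ there is a canonical bijection
\[
\Phie(\cG(F))^{\fs^\vee} \to \Irr_{\vec z}\, \cH(\fs^\vee,\vec{\mb z}), \qquad (\phi,\rho) \mapsto V(\phi,\rho,\vec z).
\]
\item If all $z_j \geq 1$, then $\phi$ is bounded if and only if $V(\phi,\rho,\vec z)$ is tempered.
\item If all $z_j > 1$, then $\phi$ is discrete if and only if $V(\phi,\rho,\vec z)$ is essentially discrete series and $R$ spans $\mf t^*$. The last
condition holds as soon as the component contains a discrete parameter.
\item $V(\zeta\phi,\rho,\vec z) = \zeta \otimes V(\phi,\rho,\vec z)$ for all $\zeta \in \Xnr({}^L\cG)$.
\item For the triple \eqref{eq:triples}, the central character of $V(\phi,\rho,\vec z)$ is $\tW(\xi + \sum_j \log(z_j) t_j)$, where
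$t \in \mf t_\R$ does not depend on $\vec z$ and $h_v + t \in \Ad(G_\xi) h_y$.
}
\end{thm}
\begin{proof}
(a) We chose a representative $(\cL,\psi,\epsilon)$ and a positive system. Two such choices are related by a pair $(g,\eta)$, that is, by a
conjugation and an unramified twist. Indeed, this holds for the representatives by the definition of $\fs^\vee$, and $\Waff$ is transitive on the
positive systems. The pair transports all the constructions above, so it gives an isomorphism of algebras. Two such pairs differ by an element of $\cN$
which preserves $R^+$. That element acts as conjugation by some $u_w$ with $w \in \fR$, which is a unit of $\cH(\fs^\vee,\vec{\mb z})$.

(b) Compose Proposition \ref{prop:quotient} with Theorem \ref{thm:affine}, which applies by Proposition \ref{prop:wall}. Both bijections commute with
the isomorphisms from (a).

For the remaining parts, let the triple \eqref{eq:triples} correspond to $(\xi,\pi)$. By \eqref{eq:restr}, a $G_\xi$-conjugate of $y$ is attached to any
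given constituent of $\pi|_{W_\xi}$, for a suitable cuspidal $\epsilon^\circ$. So (f) is Theorem \ref{thm:affine}.c.

(c) Combine \eqref{eq:bounded} with Theorem \ref{thm:affine}.a.

(d) The parameter $\phi$ is discrete if and only if $\phi(\SL_2(\C))$ has finite centralizer in $G_\xi$. This means that $G_\xi^\circ$ is semisimple and
that $y$ is distinguished in it. The connected centre of $G_\xi^\circ$ lies in $T$, so semisimplicity means that $R_\xi$ spans $\mf t^*$. Since
$\R R_\xi \subset \R R \subset \mf t_\R^*$, both claims follow from Theorem \ref{thm:affine}.b.

(e) Twisting by $\zeta \in \mf z$ replaces $\xi$ by $\xi + \zeta$, and it changes none of $G_\xi$, $y$, $\rho$ and $\pi$. Apply Theorem
\ref{thm:affine}.d.
\end{proof}

\begin{rem}\label{rem:descend}
Suppose that the $u_w$ with $w \notin \Waff$ can be rescaled so that $\natural$ is inflated from $\tW / \Waff \Lambda_{\max}$. Then we also get a wall
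datum with $\Lambda_{\max}$ in place of $\Lambda$. The same proof gives parts (b)--(f) for an algebra with torus $\fs^\vee_\cL$ and finite group
$W_{\fs^\vee}$, which is the shape prescribed in \cite{AMS3}.
\end{rem}

\section{An example: an inner twist of $\SL_{20}(F)$}\label{sec:example}

This section is not needed for Theorem \ref{thm:A}. It shows why we passed to a cover of $\fs^\vee_\cL$.

\begin{prop}\label{prop:example}
There is a Bernstein component with the following properties. Its root system is empty and $W_{\fs^\vee} \cong (\Z/2\Z)^2$. There are two
$W_{\fs^\vee}$-fixed points in $\fs^\vee_\cL$, of which one is the cuspidal support of four enhanced L-parameters and the other of exactly one.
\end{prop}

For this component the algebra of \cite{AMS3} specializes to $\cO(\fs^\vee_\cL) \rtimes \C[W_{\fs^\vee},\natural]$, for a scalar valued cocycle $\natural$.
At every fixed point, such an algebra has exactly $|\Irr\, \C[W_{\fs^\vee},\natural]|$ irreducible modules with that central character. So parts (a) and
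(b) of \cite[Theorem 3.18]{AMS3} cannot both hold here, whichever $\natural$ is taken.

\begin{proof}
Let $F$ be a quadratic extension of $\Q_2$. The characters of $\mb W_F$ of order at most two form a group $(\Z/2\Z)^4$. Choose a basis
$\chi_0,\chi_1,\chi_2,\chi_3$ with $\chi_0$ unramified. Two basis elements define a surjection from $\mb W_F$ onto the Klein four-group in $\PGL_2(\C)$. It
lifts to $\GL_2(\C)$ by a theorem of Tate \cite[\S 6]{Ser}. Let $\tau$ be the tensor product of the lifts for $(\chi_0,\chi_2)$ and for $(\chi_1,\chi_3)$. It
is irreducible of dimension 4. For each quadratic $\chi$ there is an $I_\chi \in \GL_4(\C)$ with $I_\chi \tau I_\chi^{-1} = \chi\tau$. By construction
$I_{\chi_2}$ commutes with $I_{\chi_1}$ and anticommutes with $I_{\chi_0\chi_1}$.

For $B = \langle \chi_1,\chi_2 \rangle$ and for $B = \langle \chi_0\chi_1,\chi_2 \rangle$ we consider
\[
\psi_B = \tau \oplus \bigoplus\nolimits_{\chi \in B} \chi \boxtimes \mr{Sym}^3 \colon \mb W_F \times \SL_2(\C) \to \cG^\vee = \PGL_{20}(\C).
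\]
Both are discrete for $\cL^\vee = \GL_4(\C)^5/\C^\times$, and they are unramified twists of each other. The four characters in $B$ are distinct on $\mb I_F$.
None of them occurs in $\tau|_{\mb I_F}$, for otherwise $\mb I_F$ would act on $\tau$ by scalars. Hence there are no roots, and for all $\xi$
\[
G_\xi^\circ = M = \big\{ (t,(g_\chi)) \in \GL_1(\C) \times \GL_4(\C)^4 : t^4 \textstyle\prod_\chi \det g_\chi = 1 \big\}.
\]
The element $v$ is regular in $M$. The group $\rZ_M(\gamma)$ consists of five-tuples of scalars, and their product identifies $S$ with $\mu_4$. Let $\epsilon$ be
a faithful character of $S$. It is faithful on the centre of each factor $\SL_4(\C)$, so it is cuspidal. On $\rZ(\SL_{20}(\C))$, which maps onto $S$, it has order
4. So it is relevant for $\SL_5(\mathbb D)$, with $\mathbb D$ a division algebra of degree 4.

An element of $W_{\fs^\vee}$ fixes the block of $\tau$, and it permutes the other four blocks through multiplication by a character of $\mb I_F$. So
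$|W_{\fs^\vee}| \leq 4$. The characters $\chi$ with $\chi\psi_B \cong \psi_B$ are exactly those in $B$. The isomorphism is given by a scalar multiple
$g_\chi \in \SL_{20}(\C)$ of $I_\chi \oplus (P_\chi \otimes 1_4)$, where $P$ is the regular permutation representation of $B$. Hence $W_{\fs^\vee} \cong B$ fixes
$(\psi_B,\epsilon)$, and the component group of $\psi_B$ is a central extension of $B$ by $S$.

The $P_\chi$ commute, so the commutator of $g_\chi$ and $g_{\chi'}$ in $S = \mu_4$ is the scalar $[I_\chi,I_{\chi'}]$. For the first $B$ the extension is
abelian, and it has four irreducible representations above $\epsilon$. For the second $B$ the two generators have commutator $-1$, and there is only one. As
$G_\xi^\circ = M$, these are all the enhanced L-parameters with cuspidal support $(\psi_B,\epsilon)$.
\end{proof}

In \cite[Proposition 3.15]{AMS3} the cocycle is computed from lifts of $W_{\fs^\vee}$ to the centralizer of inertia. In the example its class depends on those
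lifts, because $I_{\chi_1}$ and $I_{\chi_0\chi_1}$ give lifts of the same element. The group $\tW/\Lambda$ keeps these two apart.

\end{document}
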